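\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\FEmb}{\mathsf{FEmb}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\BBord}{\mathfrak{Bord}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Funmon}{\mathrm{Fun}^{\otimes}}
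\newcommand{\Map}{\mathcal{M}\mathrm{ap}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator*{\colim}{colim}

\title{The geometric cobordism hypothesis without isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric cobordism hypothesis of Grady--Pavlov classifies functors out of a bordism category that contains isotopies as higher morphisms.
We prove that, in every dimension and for every geometric structure, this category is the localization at cylinders of the bordism category without isotopies.
The classification therefore extends to bordisms without isotopies and to arbitrary targets, where it describes exactly the theories with invertible time evolution.
If invertibility is an open condition in the target, these are all the theories, so that isotopy invariance and full dualizability follow from smoothness.
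With no condition on the target, the classification fails in every positive dimension, even for targets with duals.
\end{abstract}

\tableofcontents

\section{Introduction}

A field theory in the sense of Segal \cite{Segal} and Stolz--Teichner \cite{ST} is a symmetric monoidal functor on a category of geometric bordisms.
When a bordism is deformed, one asks only that the value of the theory vary smoothly.
The cobordism hypothesis of Baez--Dolan \cite{BD} and Lurie \cite{Lurie}, by contrast, concerns a category in which deformations are themselves morphisms.
This paper determines when the two notions of field theory agree.

Fix $d\ge1$ and a geometric structure $\cS$, that is, a presheaf of spaces on the site $\FEmb_d$ of families of $d$-manifolds and fiberwise open embeddings.
Grady--Pavlov \cite{GPLoc,GPBord} construct two smooth symmetric monoidal $(\infty,d)$-categories.
\begin{itemize}
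\item In $\Bord_d^\cS$, the morphisms above dimension $d$ come only from isomorphisms of bordisms with their geometric structures. This category does not have all duals.
\item In $\BBord_d^\cS$, isotopies that move the cuts of a bordism are adjoined as well. They are called $d$-thin homotopies in \cite{GCH}.
\end{itemize}
Their main theorem applies to the second category.

\begin{theorem}[Grady--Pavlov \cite{GCH}]\label{gch}
Let $\sC$ be a smooth symmetric monoidal $(\infty,d)$-category with duals, with core $\sC^\times$.
Let $\sC_d^\times$ be the presheaf $p\mapsto\Funmon(\BBord_d^p,\sC)^\times$ on $\FEmb_d$.
Then $\sC_d^\times$ is a sheaf, and evaluation at a $U$-family of points gives
$\sC_d^\times(\RR^d\times U\to U)\simeq\Map(U,\sC^\times)$.
For every $\cS$, the category $\Funmon(\BBord_d^\cS,\sC)$ is a smooth symmetric monoidal $\infty$-groupoid, equivalent to $\Map_{\FEmb_d}(\cS,\sC_d^\times)$.
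\end{theorem}

Informally, a \emph{$k$-cylinder} is a $k$-dimensional bordism swept out by moving its source monotonically to its target (Definition~\ref{cylinder}).
It may carry any geometric structure, and its value under a field theory is a time evolution operator.
Our first result says that adjoining isotopies does nothing more than invert these operators.

\begin{theorem}\label{intro.loc}
The functor $\Bord_d^\cS\to\BBord_d^\cS$ is the localization at cylinders.
That is, for every smooth symmetric monoidal $(\infty,d)$-category $\sC$, restriction is an equivalence
$$\Funmon(\BBord_d^\cS,\sC)^\times\overset{\simeq}{\longrightarrow}\Funmon(\Bord_d^\cS,\sC)^\times_\cyl$$
onto the theories that send $k$-cylinders to equivalences for all $1\le k\le d$.
\end{theorem}

Write $\sC^\fd$ for the maximal subcategory of $\sC$ with duals.
We say that \emph{equivalences are open} in $\sC$ if a family of $k$-morphisms that is invertible at a point of the parameter space is invertible near that point, for all $1\le k\le d$.

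\begin{theorem}[Geometric cobordism hypothesis without isotopies]\label{intro.main}
Let $\sC$ be any smooth symmetric monoidal $(\infty,d)$-category and $\cS$ any geometric structure.
\begin{enumerate}
\item There is a natural equivalence of smooth symmetric monoidal $\infty$-groupoids
$$\Funmon(\Bord_d^\cS,\sC)^\times_\cyl\simeq\Map_{\FEmb_d}\bigl(\cS,(\sC^\fd)_d^\times\bigr).$$
\item If equivalences are open in $\sC$, then every theory inverts cylinders, so the subscript $\cyl$ can be dropped.
If they are open in $\sC^\fd$, then a theory inverts cylinders if and only if it takes values in $\sC^\fd$.
\item If $\sC$ has duals and invertibility of $d$-morphisms is an open condition, then Theorem~\ref{gch} holds as stated with $\Bord_d$ in place of $\BBord_d$.
\end{enumerate}
\end{theorem}

Equivalences are open in all invertible targets, in all topological targets, in vector bundles, and in targets with duals whose $d$-morphisms are maps of vector bundles (Example~\ref{open.examples}).
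One would like to remove the openness hypothesis altogether. This is impossible.

\begin{theorem}\label{intro.counter}
For every $d\ge1$ there is a smooth symmetric monoidal $(\infty,d)$-category $\sC$ with duals and with contractible core that receives uncountably many inequivalent functors from $\Bord_d^{\RR^d}$.
\end{theorem}

Thus Theorem~\ref{intro.main} identifies the exact range of the classification.
We do not classify the theories outside this range, such as those whose time evolution is a heat semigroup.
Theorem~\ref{gch} is used only to identify theories with isotopies with the right side of Theorem~\ref{intro.main}.
The proofs of Theorems \ref{intro.loc}, \ref{intro.main}(2), and \ref{intro.counter} use neither it nor the locality theorem of \cite{GPLoc}.

The proof of Theorem~\ref{intro.loc} rests on three ideas.
\begin{itemize}
\item We adjoin isotopies one direction at a time, starting from the top dimension. Each stage is then a localization of $(\infty,1)$-categories.
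\item To adjoin paths in a parameter, it suffices to show that the localized category is locally constant in that parameter. This can be checked on germs of families.
\item A germ of a family can be made constant across a thin collar by rescaling the parameter by a function on the bordism. The choice of this function is contractible because the earlier stages have already adjoined isotopies of the interior.
\end{itemize}

\subsection{Previous work on field theories without isotopies}

In dimension one, Berwick-Evans--Pavlov \cite{BEP} and Ludewig--Stoffel \cite{LS} identify smooth field theories over a manifold with vector bundles with connection.
Ludewig--Stoffel emphasize that no thin homotopy invariance needs to be assumed, and they also treat a sheaf-theoretic target that we do not discuss.
The argument that short intervals, and hence all intervals, are sent to invertible maps is classical in this setting; Proposition~\ref{open.inverts} is its extension to higher categories.
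In dimension two, invariance under thin homotopies is imposed as a condition by Bunke--Turner--Willerton \cite{BTW} and Bunk--Waldorf \cite{BW}.

\subsection{Previous work on the geometric cobordism hypothesis}

Grady--Pavlov prove locality for both bordism categories \cite{GPLoc}, but their classification \cite{GCH} requires isotopies, which they describe as crucial \cite{GPBord}.
Kenig--Pavlov \cite{KP} express the moduli space of theories with isotopies as an $\mathrm O(d)$-equivariant mapping space.
They observe that isotopies force one-dimensional time evolution to be invertible, which is the easy direction of Theorem~\ref{intro.loc}.
They also remark that a target without duals can be replaced by its fully dualizable part, as in Lurie \cite{Lurie}.
We claim no novelty for that statement, but we prove it for the present model in Section~\ref{sec.adjoints}, by the familiar device of bending bordisms.

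The use of stalks and embedded bordisms comes from \cite{GPLoc}.
Straightening bordisms near a cut, and comparing discrete with continuous choices of cuts, are techniques of Galatius--Madsen--Tillmann--Weiss \cite{GMTW} and Galatius--Randal-Williams \cite{GRW}, who apply them to classifying spaces.
Here the noninvertible morphisms must be retained.

\section{Smooth $(\infty,d)$-categories}

\subsection{Targets and functors}

Let $\Cart$ be the site of manifolds diffeomorphic to some $\RR^a$, and let $\Gamma$ be the opposite of the category of finite pointed sets.
We work with presheaves of spaces on $\Cart\times\Gamma\times\Delta^{\times d}$.
Colimits and mapping spaces are derived.

A \emph{target}, or smooth symmetric monoidal $(\infty,d)$-category, is a local object for the globular model structure of \cite{GCH}.
It is a sheaf on $\Cart$, satisfies Segal's condition in $\Gamma$, is a complete Segal space in each simplicial direction, and is globular.
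If $\sC$ is a target, so is $\sC^{V,\ell}=\sC(V\times-,\langle\ell\rangle\wedge-,-)$.
The core of the functor category is given by
$$\Funmon(X,\sC)^\times(V,\langle\ell\rangle)=\map(X,\sC^{V,\ell}).$$

We use two standard facts about presheaves of spaces on $\Cart$; see \cite{ADH,Bunk}.
First, a map becomes an equivalence after sheafification if and only if it is an equivalence on the stalks at $0\in\RR^a$ for all $a\ge0$.
Second, the shape functor $\colim_{\Cart^{\mathrm{op}}}$ inverts stalkwise equivalences and smooth homotopy equivalences.
Filtered colimits of $\infty$-categories are computed levelwise on Rezk nerves \cite{Rezk}.
Hence $\colim_{\Cart^{\mathrm{op}}}$ also inverts stalkwise equivalences of presheaves of $\infty$-categories.

\subsection{Localizations}

For a simplicial space $A$, write $\cat A$ for the $\infty$-category it generates.
If some edges of $A$ are marked, write $LA$ for the localization of $\cat A$ at these edges.
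A bisimplicial set $A_{n,l}$ is regarded as the simplicial space $n\mapsto A_{n,\bullet}$.

Fix a direction $k$.
For $\iota=(\langle\ell\rangle,(m_i)_{i\ne k})$, partial evaluation of a presheaf $X$ gives a presheaf $X_\iota$ of simplicial spaces on $\Cart$.
For a target $\sC$, this is a sheaf of $\infty$-categories.

\begin{lemma}\label{levelwise}
Let $X\to Y$ be a map of presheaves.
Mark a collection $\mathcal W$ of edges of $X$ in direction $k$ that forms a presheaf in the remaining variables.
Suppose that for every $\iota$ and on every stalk, $\cat X_\iota\to\cat Y_\iota$ is the localization at $\mathcal W$.
Then for every target $\sC$, the map $\map(Y,\sC)\to\map(X,\sC)$ is an equivalence onto the components that invert $\mathcal W$.
\end{lemma}

\begin{proof}
Let $X'$ and $Y'$ be the pushouts of $X$ and $Y$ along $\mathcal W\times\Delta^1\to\mathcal W\times\Delta^0$, with the simplices placed in direction $k$.
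By completeness, $\map(X',\sC)$ is the stated subspace of $\map(X,\sC)$.
For each $\iota$, the maps $\cat X'_\iota\to\cat Y'_\iota\leftarrow\cat Y_\iota$ are stalkwise equivalences.
They therefore induce equivalences on maps into any sheaf of $\infty$-categories.
Taking the end over $\iota$ proves the claim.
\end{proof}

\begin{lemma}\label{retraction}
Let $G$ be a bisimplicial set with marked edges, and let $r\colon G\to G'$ be a retraction onto a subobject that preserves marked edges.
Suppose that for every finite $A\subset G$, the inclusion and $r|_A$ induce equivalent functors $\cat A\to LG$.
Then $LG'\to LG$ is an equivalence.
\end{lemma}

\begin{proof}
The $\infty$-category $LG$ is the filtered colimit of the $LA$, and the two induced functors $LA\to LG$ are equivalent.
By compactness, every functor $S^j\times[n]\to LG$ factors through some $LA$, so it is equivalent to its composite with $r$.
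Thus $r\colon\map([n],LG)\to\map([n],LG')$ is injective on components.
It also has trivial kernel on homotopy groups, since a freely nullhomotopic sphere is nullhomotopic.
As it has a section, it is an equivalence.
\end{proof}

\subsection{Duals}

A target \emph{has duals} if all its families of objects have duals and all its families of $k$-morphisms have left and right adjoints for $1\le k<d$.
These conditions are local on the parameter space, because the space of adjoints of a given morphism is empty or contractible \cite{RV}.

Every symmetric monoidal $(\infty,d)$-category $\sD$ has a maximal subcategory $\sD^\fd$ with duals.
Any functor to $\sD$ from a category with duals factors uniquely through it \cite[\S2.3]{Lurie}.
The functor $(-)^\fd$ preserves limits, being a right adjoint followed by the inclusion of a reflective subcategory.
So for a target $\sC$, the formula $\sC^\fd(V)=\sC(V)^\fd$ defines a target.

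We will recognize adjunctions by the following standard criterion.

\begin{lemma}\label{zigzag}
In a bicategory, consider $f,f_1\colon x\to y$ and $g,g_1\colon y\to x$, together with
$e\colon fg\to\id$, $\eta\colon\id\to gf_1$, and $\eta'\colon\id\to g_1f$.
If $\alpha=(ef_1)(f\eta)$ and $\beta=(g_1e)(\eta'g)$ are invertible, then $f$ is left adjoint to $g$.
\end{lemma}

\begin{proof}
Set $\eta_1=(g\alpha^{-1})\eta$ and $\eta_2=(\beta^{-1}f)\eta'$.
Then $(ef)(f\eta_1)=\id_f$ and $(ge)(\eta_2g)=\id_g$.
By the interchange law,
$\eta_1=(gef)(\eta_2gf)\eta_1=(gef)(gf\eta_1)\eta_2=\eta_2$.
\end{proof}

\section{The smooth $(\infty,d)$-categories of bordisms}

\subsection{Bordisms with and without isotopies}

The functors $\cS\mapsto\Bord_d^\cS$ and $\cS\mapsto\BBord_d^\cS$ preserve colimits of presheaves, and on representables they are given by embedded bordisms.
These properties characterize them \cite{GPLoc,GPBord}, and we take them as the definition.
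(In the terminology of \cite{KP}, our $\BBord_d^\cS$ is the bordism category of the isotopification of $\cS$.)

Fix an object $p\colon W\to U$ of $\FEmb_d$, that is, a submersion with $d$-dimensional fibers and $U\in\Cart$.
For a map of manifolds $u\colon P\to U$, put $W_P=P\times_UW$.

\begin{definition}\label{bordism}
A \emph{cut} of an open set $N\subset W_P$ is the partition $(C_<,C_=,C_>)$ given by the sign of a smooth function whose fiberwise differential is nonzero on its zero set.
We write $C\le C'$ if $C_\le\subset C'_\le$.

A \emph{bordism} over $P$ of type $(\langle\ell\rangle,\mathbf m)$ consists of such $u$ and $N$, a locally constant labeling $N\to\{1,\dots,\ell\}$, and cuts $C^i_0\le\dots\le C^i_{m_i}$ in each direction $1\le i\le d$.
Its \emph{core} and its \emph{$k$-skeleton} are
$$K=\bigcap_i\bigl(C^i_{0,\ge}\cap C^i_{m_i,\le}\bigr),\qquad
\Sigma_k=K\cap\bigcup_{i\le k}\bigcup_jC^i_{j,=}.$$
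We impose three conditions.
\begin{enumerate}
\item[(B1)] The map $K\to P$ is proper.
\item[(B2)] At each point of $K$, any collection of cuts through it from distinct directions is fiberwise transverse.
\item[(B3)] For each $k$, the cuts in direction $k$ coincide on a neighborhood of $\Sigma_{k-1}$.
\end{enumerate}
Bordisms with the same $u$, the same core, and the same germ along the core are identified.
\end{definition}

Condition (B3) is globularity. Note that cuts in the same direction may touch.

Bordisms over $V\in\Cart$ form a presheaf of sets $\Bord_d^p$.
Simplicial operators delete or repeat cuts, and maps in $\Gamma$ relabel or discard components.
Let $\Delta^l_e$ be the affine span of the compact simplex $\Delta^l$.
An $l$-simplex of $\BBord_d^p(V,\langle\ell\rangle,\mathbf m)$ is a germ along $V\times\Delta^l$ of a bordism over $V\times\Delta^l_e$ for which $u$ factors through $V$.

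A bordism over $P\times Q$, with $u$ factoring through $P$, is \emph{$Q$-constant} at a point if near that point its cuts and labels do not depend on the coordinate in $Q$.

\begin{remark}\label{germs}
Let $P_0\subset P$ be compact.
To specify a germ of a bordism along $P_0$, it suffices to give ordered cuts and labels near a compact set $K_0\subset W_{P_0}$, such that their core meets $W_{P_0}$ in $K_0$ and (B2), (B3) hold at the points of $K_0$.
Indeed, choose a small compact neighborhood of $K_0$.
The points of the core that lie on its boundary, or at which (B2) or (B3) fails, form a compact set that misses $W_{P_0}$.
So all three conditions hold in its interior over a neighborhood of $P_0$.
\end{remark}

\subsection{Cylinders}

Fix a smooth function $\theta\colon\RR\to[0,1]$ that is $0$ on $(-\infty,1/3]$, is $1$ on $[2/3,\infty)$, and has positive derivative in between.

\begin{definition}\label{cylinder}
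A bordism over $P$ with $m_k=1$ is a \emph{$k$-cylinder} if it has a representative $N$ on which the cuts in each direction $i>k$ coincide, and which admits a \emph{flow}.
A flow is a smooth family $(C_s)_{s\in\RR}$ of cuts of $N$ with the following properties.
\begin{itemize}
\item $C_s\le C_{s'}$ for $s\le s'$, with $C_s=C^k_0$ for $s\le0$ and $C_s=C^k_1$ for $s\ge1$.
\item All $C_s$ coincide on one neighborhood of $\Sigma_{k-1}$.
\item Each $C_s$ satisfies (B2) together with the cuts in the other directions.
\end{itemize}
A map $\Bord_d^\cS\to\sC$ \emph{inverts cylinders} if, for every $p\to\cS$ and every $k$, it sends the $k$-cylinders of $\Bord_d^p$ to invertible edges in direction $k$.
\end{definition}

The $k$-cylinders form a presheaf in the variables other than the $k$th simplicial one.
Given a flow and smooth functions $s\le s'$ of the parameters, the cuts $C_s\le C_{s'}$ define a bordism.
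In particular, the family $C_0\le C_s$ is an isotopy from a degenerate edge to the given cylinder, and this isotopy is constant near $\Sigma_{k-1}$.
Hence every map out of $\BBord_d^\cS$ inverts cylinders.

\section{The geometric cobordism hypothesis without isotopies}

The argument has the following steps.
\begin{itemize}
\item We filter $\BBord_d^p$ by the skeleton on which isotopies are required to be constant.
\item Proposition~\ref{stage} shows that each step of the filtration is a localization at cylinders. Its geometric content is Proposition~\ref{straighten}.
\item Proposition~\ref{open.inverts} shows that cylinders are inverted automatically when equivalences are open.
\item Proposition~\ref{hasduals} shows that theories with isotopies take values in $\sC^\fd$.
\end{itemize}
We first deduce the main theorems and then prove these propositions.

\subsection{Proof of the main theorems}

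For $0\le k\le d$, let $E_k\subset\BBord_d^p$ consist of the $l$-simplices that are $\Delta^l$-constant at every point of their $k$-skeleton.
This is a subpresheaf, since the structure maps can only shrink the skeleton.
At a point of the core that lies on no cut, constancy is automatic.
By (B1), a family that is $\Delta^l$-constant at every point of its core is pulled back from $V$.
Thus
$$\Bord_d^p=E_d\subset E_{d-1}\subset\dots\subset E_0=\BBord_d^p.$$

\begin{proof}[Proof of Theorem~\ref{intro.loc}]
By Proposition~\ref{stage} and Lemma~\ref{levelwise}, $\map(E_{k-1},\sC)$ is the union of the components of $\map(E_k,\sC)$ that invert $k$-cylinders.
Combining these statements for all $k$ identifies $\map(\BBord_d^p,\sC)$ with the components of $\map(\Bord_d^p,\sC)$ that invert all cylinders.

For general $\cS$, both mapping spaces are limits over the maps $p\to\cS$.
A limit of inclusions of components is an inclusion of components, and its image is cut out by the conditions at the individual $p$.
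Finally, replace $\sC$ by $\sC^{V,\ell}$ to obtain the statement about smooth symmetric monoidal $\infty$-groupoids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro.main}]
For (1), we have
$$\Funmon(\Bord_d^\cS,\sC)^\times_\cyl\simeq\Funmon(\BBord_d^\cS,\sC)^\times\simeq\Funmon(\BBord_d^\cS,\sC^\fd)^\times\simeq\Map_{\FEmb_d}\bigl(\cS,(\sC^\fd)^\times_d\bigr)$$
by Theorem~\ref{intro.loc}, Proposition~\ref{hasduals}, and Theorem~\ref{gch}, in that order.

The first claim in (2) is Proposition~\ref{open.inverts}.
For the second, the first two equivalences above show that a theory inverting cylinders takes values in $\sC^\fd$.
The converse is Proposition~\ref{open.inverts} applied to $\sC^\fd$.

For (3), a $k$-morphism with an adjoint is invertible if and only if its unit and counit are.
By descending induction on $k$, equivalences are therefore open in $\sC$.
Part (2) now gives the assertion on cores.
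To compare the entire functor categories, let $A$ be an $(\infty,d)$-category and consider the target $\mathrm{Fun}(A,\sC^{V,\ell})$.
A $k$-morphism in a functor category is invertible if and only if its components at all objects are.
So every map from $\Bord_d^\cS$ to this target inverts cylinders.
Theorem~\ref{intro.loc}, applied for all $A$, $V$, and $\ell$, gives $\Funmon(\BBord_d^\cS,\sC)\simeq\Funmon(\Bord_d^\cS,\sC)$.
\end{proof}

\subsection{The isotopy filtration}

Fix $p$, a direction $k$, an index $\iota$, and the stalk at the origin of a Euclidean space $V$.
We introduce an auxiliary parameter space $T\in\Cart$ and write $(v,\tau,t)$ for a point of $V\times T\times\Delta^l_e$.

Define bisimplicial sets $G(T)\subset\widehat G(T)$ as follows.
An $(n,l)$-bisimplex of $\widehat G(T)$ is a germ along $\{0\}\times T\times\Delta^l$ of a bordism with $m_k=n$, whose map $u$ depends only on $v$, and which is $(T\times\Delta^l)$-constant at $\Sigma_{k-1}$.
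It belongs to $G(T)$ if it is also $\Delta^l$-constant at $\Sigma_k$.
Mark the elements of $G(T)_{1,0}$ that are represented by $k$-cylinders.
Then $G(\RR^0)$ and $\widehat G(\RR^0)$ are the chosen stalks of $(E_k)_\iota$ and $(E_{k-1})_\iota$.

\begin{proposition}\label{stage}
The functor $\cat G(\RR^0)\to\cat\widehat G(\RR^0)$ is the localization at the marked edges.
\end{proposition}

\begin{proof}
Scaling $\tau$ to zero along a simplicial homotopy shows that $\widehat G(\RR^0)\to\widehat G(T)$ is an equivalence of simplicial spaces.
Hence $\colim_T\widehat G(T)\simeq\widehat G(\RR^0)$.

Next fix $n$ and $l$, and let $t_0$ be a vertex of $\Delta^l$.
For a smooth function $s$ on $T$, substitute $\theta(s(\tau))\,t+(1-\theta(s(\tau)))\,t_0$ for $t$.
This substitution preserves both constancy conditions.
It defines smooth deformation retractions of the presheaves $G(-)_{n,l}$ and $\widehat G(-)_{n,l}$ onto their common subpresheaf $G(-)_{n,0}=\widehat G(-)_{n,0}$.
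Taking shapes and realizing in $l$ gives equivalences of simplicial spaces
$$\colim_TG(T)\simeq\colim_T\widehat G(T)\simeq\widehat G(\RR^0).$$

A flow connects each marked edge of $G(T)$ to a degenerate edge by a path in $\widehat G(T)$.
So the marked edges are already invertible in the colimit, and
$\colim_TLG(T)\simeq\cat\widehat G(\RR^0)$.
By Proposition~\ref{straighten} below, the map from the constant presheaf $LG(\RR^0)$ to the presheaf $T\mapsto LG(T)$ is a stalkwise equivalence.
Hence $LG(\RR^0)\simeq\colim_TLG(T)$, which completes the proof.
\end{proof}

\subsection{Straightening germs of families}

\begin{proposition}\label{straighten}
Let $G$ be the stalk of $T\mapsto G(T)$ at the origin of a Euclidean space.
Then $LG(\RR^0)\to LG$ is an equivalence.
\end{proposition}

\begin{proof}
Restriction to $\tau=0$ is a retraction $r\colon G\to G(\RR^0)$ that preserves marked edges.
We verify the hypothesis of Lemma~\ref{retraction} for a finite subobject $A\subset G$, which we may assume to be connected.

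\paragraph{Step 1 (preliminary choices):}
Call a point \emph{central} if its parameters satisfy $v=0$, $\tau=0$, and $t\in\Delta^l$.
By Remark~\ref{germs}, a bisimplex of $G$ is a germ along the compact set of central points of its core.

By (B3), every point of $\Sigma_{k-1}$ lies on all the cuts in direction $k$.
Hence simplicial operators in direction $k$ do not change this skeleton.
It is also independent of $t$.
So all bisimplices of $A$ have the same germ $u$ and have central $(k-1)$-skeleton $\Sigma\times\Delta^l$, for a single compact subset $\Sigma$ of the fiber $W_0=p^{-1}(u(0))$.
A bisimplex $x$ with $n=0$ has its core contained in its $k$-skeleton, so it is independent of $t$.
We call it a \emph{vertex} and write $K(x)\subset W_0$ for its central core.

Choose representatives of the finitely many nondegenerate bisimplices of $A$, and represent the others by degeneracies of these.
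Choose a relatively compact open set $O\subset W$ containing $\Sigma$, such that all representatives are defined and independent of $(\tau,t)$ near the central points over $\overline O$.
Choose a smooth $\chi\colon W\to[0,1]$ that vanishes near $\Sigma$ and equals $1$ near $W\setminus O$.
Finally, choose a fiberwise Riemannian metric on $W$.

\paragraph{Step 2 (pushing the cuts):}
Let $b\in A_{n,l}$ have cuts $C_0\le\dots\le C_n$ in direction $k$.
Let $\delta_j$ be the fiberwise signed distance to $C_j$, positive on $C_{j,>}$.
Near the cut, it is a smooth defining function that depends only on the germ of the cut.
We have $\delta_j\ge\delta_{j'}$ for $j\le j'$.
Write $\delta_j^0$ for $\delta_j|_{\tau=0}$, regarded as a function independent of $\tau$.
For small $\varepsilon>0$, let $C_j^+$ be the cut given by the sign of
$$\delta_j^0-\varepsilon\chi.$$
Clearly $C_j^+\le C_{j'}^+$ for $j\le j'$.

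We also have $C_j\le C_j^+$ near every central point.
Over $O$, this holds because $C_j$ is independent of $\tau$.
At any other central point, $\chi=1$, so the point lies in one of the open sets $C_{j,>}$ or $C^+_{j,<}$.

For a monotone map $\sigma\colon[n]\to[1]$, define $b^\sigma$ by replacing $C_j$ with $C_j^+$ whenever $\sigma(j)=1$.
We claim that for sufficiently small $\varepsilon$, this defines a map
$$\Pi\colon A\times\Delta^1\to G,\qquad(b,\sigma)\mapsto b^\sigma,$$
where $\Delta^1$ is placed in the direction $n$.
To see this, work in a fixed compact neighborhood of the central core of each representative.
As $\varepsilon\to0$, the central part of $C_j^+$ converges to that of $C_j$ in the $C^1$ topology.
The central core of $b^\sigma$, and its intersection with each cut, eventually lie in any given neighborhoods of the corresponding sets for $b$.
Conditions (B2), (B3), and the constancy conditions for $b$ hold on such neighborhoods, and nothing is moved near $\Sigma$.
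Hence $b^\sigma\in G$.
For the same reason, the finitely many identities among the faces of our representatives persist.
This proves the claim.

Write $b^+$ for $b^\sigma$ with $\sigma\equiv1$.
Its cuts in direction $k$ are independent of $\tau$, but its other cuts need not be.

\paragraph{Step 3 (damping the parameter):}
Let $x_0,\dots,x_n$ be the vertices of $b$.
Let $R(b,\sigma)$ be the set of smooth functions $\rho\colon W\to\RR$ such that
$$\rho=1\text{ near }K(x_j)\setminus O\text{ if }\sigma(j)=0,\qquad
\rho=0\text{ near }K(x_j^+)\setminus O\text{ if }\sigma(j)=1.$$
This set is nonempty.
Indeed, if $\sigma(j)=0$ and $\sigma(j')=1$, then $j<j'$.
Thus $\delta^0_{j'}\le\delta^0_j=0$ on $K(x_j)$, whereas $\delta^0_{j'}=\varepsilon$ on $K(x_{j'}^+)\setminus O$.
So the compact sets on which the two values are prescribed are disjoint.

Define a bisimplicial set $M$ by
$$M_{n,l}=\{(b,\sigma,\rho_0,\dots,\rho_l)\mid b\in A_{n,l},\ \sigma\colon[n]\to[1],\ \rho_a\in R(b,\sigma)\}.$$
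Operators in $n$ leave the functions $\rho_a$ unchanged, and operators in $l$ delete or repeat them.
The set $R(b,\sigma)$ depends only on $\sigma$ and the vertices of $b$.
For fixed $n$, the projection $M\to A\times\Delta^1$ is therefore, on each component, a product with the nerve of a nonempty indiscrete groupoid.
So it is an equivalence of simplicial spaces.

Given an element of $M_{n,l}$, let $t_0,\dots,t_l$ be the barycentric coordinates of $t$ and put
$$\Phi(w,v,\tau,t)=\Bigl(w,\ v,\ \Bigl(\sum_at_a\rho_a(w)\Bigr)\tau,\ t\Bigr),\qquad w\in W.$$
Pull back all cuts and labels of $b^\sigma$ along $\Phi$.
Since $\Phi$ is the identity on $\{\tau=0\}$, this does not change the central core or the transversality along it.
Inequalities and equalities between cuts are preserved by pullback.
By Remark~\ref{germs}, $\Phi^*b^\sigma$ is a germ of a bordism.

It also satisfies the constancy conditions.
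Near a central point of its $k$-skeleton lying over $O$, the bordism $b^\sigma$ is independent of $(\tau,t)$, so $\Phi$ has no effect.
This covers the whole $(k-1)$-skeleton.
Near any other central point of the $k$-skeleton, the $\rho_a$ are all identically $1$ or all identically $0$, so $\Phi$ introduces no dependence on $t$.
We obtain a bisimplicial map
$$\Psi\colon M\to G,\qquad(b,\sigma,\rho_0,\dots,\rho_l)\mapsto\Phi^*b^\sigma.$$

Over $A\times\{0\}$, the choice $\rho_a\equiv1$ is a section of $M$, on which $\Psi$ is the inclusion of $A$.
Over $A\times\{1\}$, the choice $\rho_a\equiv0$ is a section, on which $\Psi$ is $b\mapsto r(b^+)$.
Thus $\Psi$ and $r\Pi$ induce natural transformations of functors $\cat A\to LG$ of the form
\begin{equation}\label{cospan}
b\longrightarrow r(b^+)\longleftarrow r(b).
\end{equation}

\paragraph{Step 4 (the components are cylinders):}
Let $x$ be a vertex, with signed distance $\delta$, and let $c$ be the edge $\Pi(\{x\}\times\Delta^1)$ from $x$ to $x^+$.
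For small $\varepsilon$, its core lies in the neighborhood of $K(x)$ on which the cuts in each later direction coincide.
Consider the cuts defined by
$$(1-\theta(s))\,\delta+\theta(s)\,(\delta^0-\varepsilon\chi),\qquad s\in\RR.$$
Near the central core of $c$, we have $\delta\ge\delta^0-\varepsilon\chi$.
Indeed, $\delta=\delta^0$ over $O$ once $\varepsilon$ is small, and at the remaining central points the inequality is strict.
So the family of cuts is monotone.
It is constant near $\Sigma$.
At $\tau=0$, its defining function is $\delta^0-\theta(s)\varepsilon\chi$, which satisfies (B2) for small $\varepsilon$.
Hence it is a flow for $c$.

Its pullback along $\Phi$ is a flow for $\Phi^*c$, and its restriction to $\tau=0$ is a flow for $r(c)$.
These edges are the components of the two transformations in \eqref{cospan}.
Both transformations are therefore invertible in $LG$, and Lemma~\ref{retraction} applies.
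\end{proof}

\subsection{Open equivalences}

\begin{proposition}\label{open.inverts}
If equivalences are open in $\sC$, then every map $Z\colon\Bord_d^\cS\to\sC^{V',\ell}$ inverts cylinders.
\end{proposition}

\begin{proof}
Let $c$ be a $k$-cylinder over $V$, with flow $(C_s)$.
It is degenerate in the directions after $k$.
By the Segal conditions and globularity, we may assume that $Z(c)$ is a single family of $k$-morphisms of $\sC$, parametrized by $P=V'\times V$.
Write $Z(s,s')$ for the value on $C_s\le C_{s'}$.

The family $Z(s-a^2,s+a^2)$ over $P\times\RR^2$ is an identity when $a=0$.
Fix $q\in P$ and $s_0\in[0,1]$.
By openness, there are a neighborhood of $q$ and an open interval around $s_0$ such that $Z(s,s')$ is invertible over this neighborhood for all $s\le s'$ in the interval.
Finitely many such intervals cover $[0,1]$.
So near $q$, the morphism $Z(c)=Z(0,1)$ is a finite composite of equivalences.
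Since $\sC$ is a sheaf, $Z(c)$ is invertible.
\end{proof}

\subsection{Adjoints in the bordism category}\label{sec.adjoints}

\begin{lemma}\label{cells}
Any map $Z$ from $\BBord_d^p$ to a target sends objects to dualizable objects.
For $1\le k<d$, it sends $k$-morphisms to morphisms with left and right adjoints.
\end{lemma}

\begin{proof}
The assertion is local on $V$.
All constructions below are fiberwise, and we shrink $V$ as needed.
Recall that $Z$ inverts cylinders and sends isotopic bordisms to equivalent cells.

\paragraph{Objects:}
Let $h$ define the cut of an object in direction $1$.
Near each point of the core, $h$ is a coordinate on the intersection of the other cuts.
After rescaling, its range contains $[-2,5]$ on each component.
A union $I$ of disjoint closed intervals and rays then determines a cut with $C_\le=h^{-1}(I)$.
Consider the chains
$$(-\infty,0]\subset(-\infty,1]\cup[2,3]\subset(-\infty,4],\qquad
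[3,\infty)\subset[0,1]\cup[2,\infty)\subset[-1,\infty).$$
Each edge is the disjoint union of a cylinder and an elbow.
The second edges of the two chains share the elbow $[1,2]$, and both composites are cylinders.
Apply Lemma~\ref{zigzag} to the tensor product, taking for $e$, $\eta$, $\eta'$ the elbows $[1,2]$, $[2,3]$, $[0,1]$.
This shows that the image of the object is dualizable.

\paragraph{A family of bent bordisms:}
Let $b$ be a $k$-morphism, with $(k-1)$-skeleton $\Sigma$.
Let $Y$ be its unique cut in direction $k+1$.
Choose tubular coordinates $(z,y)$ near the core, with $z\in Y$, such that the positive side of $Y$ is $\{y<0\}$.
Pulling back the other cuts along $(z,y)\mapsto(z,sy)$ for $s\in[0,1]$ is an isotopy.
So we may assume that they are independent of $y$.
After shrinking $Y$ and rescaling, the coordinates are defined on $Y\times(-3,3)$.

By patching signed distances, choose functions $h_0\ge h_1$ on $Y$ that define the two cuts in direction $k$ and agree near $\Sigma$.
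Put $\mu=h_0-h_1$.
Choose $\chi\colon Y\to[0,1]$ equal to $0$ near $\Sigma$ and to $1$ near the support of $\mu$.

Call a smooth $\lambda\colon\RR\to[0,1]$ \emph{admissible} if $\lambda'\ne0$ wherever $0<\lambda<1$.
Keep the cuts of $b$ in all directions other than $k$ and $k+1$.
In these two directions use, respectively, the cuts defined by
$$y-a\chi(z)\quad(-2\le a\le2),\qquad H_\lambda=h_0(z)-\lambda(y)\mu(z).$$
Take $a_0\le\dots\le a_n$ and admissible $\lambda_0\le\dots\le\lambda_{n'}$, such that near each $a_j$ the $\lambda_i$ are all $0$ or all $1$.
We check that these data define a bordism.

Since $h_0\ge H_\lambda\ge h_1$, the core projects into the core of $b$, which gives (B1).
Near a cut $y=a_j\chi$, the functions $H_{\lambda_i}$ all equal $h_0$ or all equal $h_1$, and near $\Sigma$ the cuts $y=a_j\chi$ coincide.
This gives (B3), as well as (B2) on the $k$-skeleton.
At any other point of the core, either $\partial_yH_\lambda\ne0$, or $\lambda\in\{0,1\}$, or $\mu=0$.
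In the last two cases, the differential of $H_\lambda$ along $Y$ is $dh_0$ or $dh_1$; here we use that $d\mu=0$ wherever $\mu=0$, since $\mu\ge0$.
So (B2) holds everywhere.

All these bordisms have the same germ along $\Sigma$.
Their images under $Z$ are thus cells of one bicategory, whose $1$-morphisms are $k$-morphisms of the target.

\paragraph{The adjunction:}
Encode $\lambda$ by the word of its values, $0$ or $1$, at consecutive integers, interpolating by translates of $\theta$ or $1-\theta$.
Constant words give $k$-cylinders, which we use to identify their sources and targets.
Let $f_1,g,f,g_1$ be the $1$-morphisms given by $01$, $10$, $01$, $10$ on $[-2,-1]$, $[-1,0]$, $[0,1]$, $[1,2]$, respectively.
Let $e$ be given by $101\le111$ on $[-1,1]$.
Let $\eta$ and $\eta'$ be given by $000\le010$ on $[-2,0]$ and on $[0,2]$.
The two composites in Lemma~\ref{zigzag} are
$$0001\le0101\le0111\ \text{ on }[-2,1],\qquad1000\le1010\le1110\ \text{ on }[-1,2].$$
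They are $(k+1)$-cylinders, with flows given by $\lambda_s(y)=\theta(y+2\theta(s))$ and $\lambda_s(y)=1-\theta(y+1-2\theta(s))$.
Hence $f$ has a right adjoint.

\paragraph{Comparison with $b$:}
The bordism defining $f$ has cuts $y$ and $y-\chi$ in direction $k$ and cut $H_\theta$ in direction $k+1$.
We isotope it to $b$ in four moves.

First, replace $H_\theta$ by $H_\theta-\kappa y$, increasing $\kappa$ from $0$ to a small positive value.
This is allowed by Remark~\ref{germs}.
The new function has negative derivative in $y$, so its zero set is a graph $y=\gamma(z)$, with positive side $y<\gamma$.
Evaluating it at $y=0$ and $y=\chi$ shows that $\gamma$ and $\gamma-\chi$ define the same cuts of $Y$ as $h_0$ and $h_1-\kappa\chi$.

Second, interpolate linearly from $(y,\,y-\chi)$ to $(\gamma,\,\gamma-\chi)$.
This does not change the restrictions of these cuts to the graph, so it is an isotopy.
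The cuts in direction $k$ are now independent of $y$.

Third, flatten the graph through the graphs $y=s\gamma(z)$.
These stay in the coordinate domain, since $0\le\gamma\le1$ on the core.

Fourth, let $\kappa$ decrease to $0$ in $h_1-\kappa\chi$.
The result is $b$, so $Z(b)$ has a right adjoint.

Finally, reversing all cuts in direction $k+1$ identifies $\BBord_d^p$ with its opposite in that direction.
This exchanges left and right adjoints of $k$-morphisms, so $Z(b)$ also has a left adjoint.
\end{proof}

\begin{proposition}\label{hasduals}
For every $\cS$ and every target $\sC$, the map
$\Funmon(\BBord_d^\cS,\sC^\fd)^\times\to\Funmon(\BBord_d^\cS,\sC)^\times$
is an equivalence.
\end{proposition}

\begin{proof}
Let $\sF$ be the fibrant replacement of $\BBord_d^\cS$.
Let $\sF'\subset\sF$ consist of the multisimplices all of whose cells of dimension less than $d$ have duals or both adjoints in $\sF$.
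Such cells include identities and equivalences, they are closed under tensor products and all compositions, and the condition is local on $\Cart$.
So $\sF'$ is a target.

By Lemma~\ref{cells}, each $\BBord_d^p\to\sF$ factors through $\sF'$, and hence so does the map from their colimit $\BBord_d^\cS$.
The monomorphism $\sF'\to\sF$ therefore has a section and is an equivalence.
Thus $\sF$ has duals.
The claim follows from the universal property of $(\sC^{V,\ell})^\fd=(\sC^\fd)^{V,\ell}$.
\end{proof}

\section{The homotopy type of the bordism category without isotopies}

Grady--Pavlov \cite{GCH} define the geometric Madsen--Tillmann spectrum $\mathsf{MT}(\cS)$ as the sheaf of connective spectra obtained from $\BBord_d^\cS$ by inverting all objects and morphisms.

\begin{corollary}
Inverting all objects and morphisms of $\Bord_d^\cS$ also yields $\mathsf{MT}(\cS)$.
In particular, invertible field theories with and without isotopies are the same.
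\end{corollary}

\begin{proof}
A map to a target in which all morphisms are invertible inverts cylinders. Apply Theorem~\ref{intro.loc}.
\end{proof}

We can also discard smooth families entirely.
The object $\Bord_d^{\RR^d}(\RR^0)$ is a presheaf of \emph{sets} on $\Gamma\times\Delta^{\times d}$, with no topology on its bordisms.
Its localization at cylinders nevertheless has the universal property of the framed bordism category.

\begin{corollary}
For every $\cS$, the functor $\Bord_d^\cS(\RR^0)\to\BBord_d^\cS(\RR^0)$ is the localization at cylinders.
In particular, for any symmetric monoidal $(\infty,d)$-category $\sD$, the space of maps $\Bord_d^{\RR^d}(\RR^0)\to\sD$ that invert cylinders is the core of $\sD^\fd$.
\end{corollary}

\begin{proof}
Proposition~\ref{stage} holds for each stalk separately, and evaluation at $\RR^0$ is one of the stalks.
So the proof of Theorem~\ref{intro.loc} gives the first claim.
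For the second, $\BBord_d^{\RR^d}$ is homotopy constant on $\Cart$, as one sees by contracting $V$.
Apply Proposition~\ref{hasduals} and Theorem~\ref{gch} to the constant target with value $\sD$.
\end{proof}

\section{Examples}

\subsection{Targets with open equivalences}

\begin{example}\label{open.examples}
Equivalences are open in the following targets, so Theorem~\ref{intro.main} classifies all theories on $\Bord_d^\cS$ with values in them.
\begin{itemize}
\item Targets in which all morphisms are invertible, such as $\mathbf B^dA$ for an abelian Lie group $A$.
\item Targets that are homotopy constant on $\Cart$.
\item Targets with duals whose $d$-morphisms are maps of finite rank vector bundles, invertible exactly when they are fiberwise isomorphisms.
For $d$-morphisms, openness follows from the determinant.
For lower morphisms, it follows as in the proof of Theorem~\ref{intro.main}(3).
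\item For $d=1$, bundles of separable Banach spaces with norm-smooth maps and the projective tensor product.
This target does not have duals, and the theorem shows that every theory with values in it has finite-dimensional state spaces.
\end{itemize}
Taking $\cS$ to be the sheaf of smooth maps to a manifold $X$, we find that fully extended smooth field theories over $X$ with these targets are automatically invariant under $d$-thin homotopies, with all higher coherences.
\end{example}

\subsection{The volume theory}

\begin{proof}[Proof of Theorem~\ref{intro.counter}]
Let $\sC$ be the $d$-fold delooping of the smooth additive monoid $\RR_{\ge0}$:
$$\sC(V,\langle\ell\rangle,\mathbf m)=C^\infty(V,\RR_{\ge0})^{\ell m_1\cdots m_d}.$$
This is a sheaf satisfying the Segal and globularity conditions.
It is complete because $0$ is the only invertible element of the monoid.
Its only cells of dimension less than $d$ are identities, so it has duals and its core is contractible.

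For $c\ge0$, define $Z_c\colon\Bord_d^{\RR^d}\to\sC$ as follows.
To each label and each multi-index $(j_1,\dots,j_d)$ with $1\le j_i\le m_i$, assign $c$ times the Euclidean volume of the corresponding cell of the grid.
Cuts have measure zero, so this is compatible with the structure maps of $\Gamma\times\Delta^{\times d}$.

To check smoothness, work locally on $V$.
Choose a smooth function $\psi$ with fiberwise compact support that equals $1$ near the part of the core with the given label.
Take its support in the region with that label where the cuts are transverse.
The volume of the cell is
$$\int\psi\prod_{i=1}^d\Bigl(1_{C^i_{j_i,\le}}-1_{C^i_{j_i-1,\le}}\Bigr).$$
Expand the product and use a partition of unity.
By transversality, each term becomes, in suitable fiberwise coordinates, the integral of a smooth compactly supported function over a fixed intersection of coordinate half-spaces.
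It is therefore smooth on $V$.

The theories $Z_c$ take different values on the unit ball.
Since $\sC$ is a presheaf of sets, they are pairwise inequivalent.
\end{proof}

All the theories $Z_c$ agree on bordisms of dimension less than $d$, so no classification by values on points can distinguish them.
Only $Z_0$ inverts cylinders, and it is the unique theory predicted by Theorem~\ref{intro.main}(1).

\begin{thebibliography}{99}

\bibitem{ADH} A.~Amabel, A.~Debray, P.~Haine.
Differential cohomology: categories, characteristic classes, and connections.
arXiv:2109.12250.

\bibitem{BD} J.~Baez, J.~Dolan.
Higher-dimensional algebra and topological quantum field theory.
J. Math. Phys. 36 (1995), 6073--6105.

\bibitem{BEP} D.~Berwick-Evans, D.~Pavlov.
Smooth one-dimensional topological field theories are vector bundles with connection.
arXiv:1501.00967.

\bibitem{Bunk} S.~Bunk.
The $\mathbb R$-local homotopy theory of smooth spaces.
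J. Homotopy Relat. Struct. 17 (2022).

\bibitem{BW} S.~Bunk, K.~Waldorf.
Smooth functorial field theories from B-fields and D-branes.
arXiv:1911.09990.

\bibitem{BTW} U.~Bunke, P.~Turner, S.~Willerton.
Gerbes and homotopy quantum field theories.
arXiv:math/0201116.

\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann, M.~Weiss.
The homotopy type of the cobordism category.
Acta Math. 202 (2009), 195--239.

\bibitem{GRW} S.~Galatius, O.~Randal-Williams.
Monoids of moduli spaces of manifolds.
Geom. Topol. 14 (2010), 1243--1302.

\bibitem{GPLoc} D.~Grady, D.~Pavlov.
Extended field theories are local and have classifying spaces.
arXiv:2011.01208.

\bibitem{GCH} D.~Grady, D.~Pavlov.
The geometric cobordism hypothesis.
arXiv:2111.01095.

\bibitem{GPBord} D.~Grady, D.~Pavlov.
Higher categories of bordisms with geometric structures.
arXiv:2605.03453.

\bibitem{KP} J.~Kenig, D.~Pavlov.
Moduli spaces of geometric functorial field theories.
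arXiv:2609.11812.

\bibitem{LS} M.~Ludewig, A.~Stoffel.
A framework for geometric field theories and their classification in dimension one.
SIGMA 17 (2021), 072.

\bibitem{Lurie} J.~Lurie.
On the classification of topological field theories.
arXiv:0905.0465.

\bibitem{Rezk} C.~Rezk.
A model for the homotopy theory of homotopy theory.
Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem{RV} E.~Riehl, D.~Verity.
Homotopy coherent adjunctions and the formal theory of monads.
Adv. Math. 286 (2016), 802--888.

\bibitem{Segal} G.~Segal.
The definition of conformal field theory.
In: Topology, geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308 (2004).

\bibitem{ST} S.~Stolz, P.~Teichner.
Supersymmetric field theories and generalized cohomology.
arXiv:1108.0189.

\end{thebibliography}

\end{document}
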